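\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Comm}{\mathrm{Comm}}

\title{Short proofs for ascending chains \\ and commensurators in pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give short proofs of two theorems of Shusterman. The first says that every ascending chain of $n$-generated subgroups of a pro-$p$ group terminates, and we obtain it by counting homomorphisms to $\mathbb{Z}/p\mathbb{Z}$. The second identifies the commensurator of a nontrivial finitely generated subgroup, in a pro-$p$ group with a hereditarily linearly increasing rank, as its greatest finite extension. We obtain it, together with the accompanying faithfulness statement, from a single assertion about normalizers.
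\end{abstract}

\section{Introduction}

Arguments by maximality become available once ascending chains are known to terminate. A pro-$p$ group may have an infinite ascending chain of finitely generated subgroups, as an infinite product of groups of order $p$ does. Shusterman discovered in \cite{Sh} that this cannot happen if the number of generators stays bounded. In this note we simplify the proof of his theorem and that of its main application. Throughout, $p$ is a prime. When a group is profinite, we consider only closed subgroups and continuous homomorphisms, and $d(\cdot)$ is the least number of topological generators.

\begin{theorem}[{\cite[Theorem 1.1]{Sh}}] \label{ChainThm}
For every $n \in \mathbb{N}$, each nonempty family of $n$-generated subgroups of a pro-$p$ group has a member that is maximal under inclusion.
\end{theorem}

The proof in \cite{Sh} first shows that the closure of a directed union of $n$-generated subgroups is $n$-generated. It then uses the openness of the Frattini subgroup of this closure, and the fact that the Frattini subgroup consists of nongenerators. We replace these steps by one application of the pigeonhole principle.

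To state the application, we say with \cite{Sh} that a pro-$p$ group $\Gamma$ has a \textit{\textbf{hereditarily linearly increasing rank}} if each finitely generated $G \leq_c \Gamma$ admits an $\epsilon > 0$ such that all $U \leq_o G$ satisfy
\begin{equation} \label{RankEq}
d(U) \geq d(G) \quad \text{and} \quad d(U) \geq \epsilon\,(d(G)-1)[G:U].
\end{equation}
Free pro-$p$ groups and nonsolvable Demushkin groups are examples. For $H \leq_c \Gamma$, the commensurator $\Comm_\Gamma(H)$ is the set of those $g \in \Gamma$ for which $H \cap gHg^{-1}$ has finite index in both $H$ and $gHg^{-1}$.

\begin{theorem}[{\cite[Theorem 1.2]{Sh}}] \label{CommThm}
Suppose that the pro-$p$ group $\Gamma$ has a hereditarily linearly increasing rank, and that $\{1\} \neq H \leq_c \Gamma$ is finitely generated. Then $\Comm_\Gamma(H)$ is the greatest element of
\begin{equation} \label{FamEq}
\mathcal{F} := \{R \leq_c \Gamma \ | \ H \leq_o R\}.
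\end{equation}
Moreover, every $L \leq_c \Gamma$ that properly contains $\Comm_\Gamma(H)$ acts faithfully on $L/H$.
\end{theorem}

The original argument proves faithfulness first, and deduces that $H$ is open in its normalizer. Its longest step \cite[Theorem 2.10]{Sh} then shows that $\mathcal{F}$ has a greatest element, the root of $H$, by analyzing a maximal counterexample. Finally, the roots of commensurable subgroups are compared, and the root is identified with the commensurator \cite[2.11--2.13]{Sh}.

We need no theory of roots. We take any maximal $M \in \mathcal{F}$ and show that it is the normalizer of each of its nontrivial normal subgroups. Both parts of Theorem \ref{CommThm} follow, because an element commensurating $H$ normalizes $M \cap U$ for every sufficiently small $U \lhd_o \Gamma$.

What we contribute is this shorter route. Its ingredients have the following precedents.

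\begin{enumerate}

\item Counting homomorphisms to a fixed finite group is the classical way to count subgroups of a given index - \cite{Hall}.

\item The estimate in Lemma \ref{OpenLem} is the one in the proof of \cite[Theorem 2.8]{Sh}. It goes back to Ab\'ert and Nikolov \cite[Proposition 13]{AN}, and is extended in \cite[Theorem 1.1]{GGK}. We prove it in full.

\item Caprace, Kropholler, Reid, and Wesolek \cite{CKRW} show that a separable commensurated subgroup of a finitely generated group is virtually normal. Equation \eqref{NormEq} below is an elementary profinite instance of this phenomenon. We do not use their theorem.

\item Earlier results of the type of Theorem \ref{CommThm} are known for free pro-$p$ groups - \cite{L}, and for pro-$p$ analogues of limit groups - \cite{SZ}.

\end{enumerate}

For completeness, we also prove the remaining theorem in the introduction of \cite{Sh}, which extends the Takahasi--Higman theorem on free groups (see \cite[Theorem 14.1]{KM}). Here our argument is only a condensed form of the original one.

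\begin{theorem}[{\cite[Theorem 1.3]{Sh}}] \label{AbstThm}
Suppose that a subgroup of the abstract group $G$ is finitely generated whenever its profinite completion is. Then for every $n \in \mathbb{N}$, each nonempty family of $n$-generated subgroups of $G$ has a maximal member.
\end{theorem}

Limit groups satisfy this hypothesis by an argument of Wilton \cite[Proposition 3.3]{Sh}, which we do not revisit. All statement numbers in \cite{Sh}, and all comparisons with it, refer to its arXiv version.

\section{Profinite Groups}

\subsection{Ascending chains}

Recall that a proper subgroup of a pro-$p$ group is killed by some nontrivial homomorphism to $\mathbb{Z}/p\mathbb{Z}$. Indeed, its image in some finite quotient is proper, and maximal subgroups of finite $p$-groups are normal of index $p$. We need nothing else about pro-$p$ groups for the first theorem.

\begin{proof}[Proof of Theorem \ref{ChainThm}]
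A family with no maximal member contains an infinite chain $H_1 \lneq H_2 \lneq \cdots$. Let $A$ be the closure of its union. Since $H_i \neq A$, there is a nontrivial homomorphism $\chi_i \colon A \to \mathbb{Z}/p\mathbb{Z}$ killing $H_i$.

By density, two distinct homomorphisms $A \to \mathbb{Z}/p\mathbb{Z}$ differ on $H_j$ for all large $j$. In particular, a nontrivial one kills only finitely many $H_j$, so infinitely many of the $\chi_i$ are distinct. Any $p^n+1$ distinct ones remain distinct on some $H_j$. This is impossible, as an $n$-generated group has at most $p^n$ homomorphisms to $\mathbb{Z}/p\mathbb{Z}$.
\end{proof}

\subsection{Hereditarily linearly increasing rank}

In this subsection $\Gamma$ is a pro-$p$ group with a hereditarily linearly increasing rank. Its nontrivial subgroups are infinite: if $C \leq \Gamma$ is finite, then $\{1\} \leq_o C$, so $d(C) = 0$ by \eqref{RankEq}.

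\subsubsection{Normal subgroups}

We use Schreier's bound \cite[Corollary 3.6.3]{RZ} in the following form: an open subgroup $V$ of a finitely generated profinite group $P$ satisfies $d(V) \leq d(P)[P:V]$.

\begin{lemma} \label{OpenLem}
Let $M \leq G$ be finitely generated subgroups of $\Gamma$, and suppose that $M$ contains a nontrivial $K \lhd_c G$. Then $M$ is open in $G$.
\end{lemma}

\begin{proof}
All nontrivial subgroups of a procyclic pro-$p$ group are open, so we may assume that $d(G) \geq 2$. Then \eqref{RankEq} provides a $\delta > 0$ with $d(U) \geq \delta[G:U]$ for every $U \lhd_o G$. As $U/(U \cap K)$ is a quotient of $UK$, the group $U$ is generated by $U \cap M \geq U \cap K$ and at most $d(UK)$ further elements. By Schreier's bound,
\begin{equation} \label{CountEq}
\delta \leq \frac{d(U \cap M) + d(UK)}{[G:U]}
\leq \frac{d(M)[UM:U] + d(G)[G:UK]}{[G:U]}
= \frac{d(M)}{[G:UM]} + \frac{d(G)}{[UK:U]}.
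\end{equation}
As $U$ shrinks, $[UK:U]$ tends to infinity because $K$ is infinite. If $M$ were not open, $[G:UM]$ would tend to infinity as well, contradicting \eqref{CountEq}.
\end{proof}

\subsubsection{Commensurators and faithful actions}

\begin{proof}[Proof of Theorem \ref{CommThm}]
Each $R \in \mathcal{F}$ is a finite extension of $H$, hence finitely generated, so $d(R) \leq d(H)$ by \eqref{RankEq}. Theorem \ref{ChainThm} therefore gives a maximal $M \in \mathcal{F}$. We claim that
\begin{equation} \label{KeyEq}
N_\Gamma(K) = M \quad \text{for every} \quad \{1\} \neq K \lhd_c M.
\end{equation}
Indeed, if $g \in \Gamma$ normalizes $K$, then $K$ is normal in the finitely generated group $G := \langle M, g \rangle$. By Lemma \ref{OpenLem} we have $G \in \mathcal{F}$, so $g \in M$ by maximality.

Let $g \in \Comm_\Gamma(H)$. The subgroup $D := H \cap gHg^{-1}$ is open in both $M$ and $gMg^{-1}$, so for a sufficiently small $U \lhd_o \Gamma$ we have
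\begin{equation} \label{NormEq}
M \cap U = D \cap U = gMg^{-1} \cap U = g(M \cap U)g^{-1}.
\end{equation}
Thus $g$ normalizes $M \cap U$. This is an open normal subgroup of the infinite group $M$, so it is nontrivial, and $g \in M$ by \eqref{KeyEq}. On the other hand, every $R \in \mathcal{F}$ commensurates its open subgroup $H$. We have shown that
\begin{equation}
R \subseteq \Comm_\Gamma(H) \subseteq M \quad \text{for all } R \in \mathcal{F},
\end{equation}
and since $M \in \mathcal{F}$, it follows that $\Comm_\Gamma(H) = M$ is the greatest element of $\mathcal{F}$.

Finally, let $M \lneq L \leq_c \Gamma$, and let $K$ be the kernel of the action of $L$ on $L/H$. Then $K \leq H \leq M$ and $K \lhd_c L$. So $K$ is a normal subgroup of $M$ whose normalizer is larger than $M$, and \eqref{KeyEq} forces $K = \{1\}$.
\end{proof}

\section{Abstract Groups}

\begin{proof}[Proof of Theorem \ref{AbstThm}]
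A family with no maximal member contains an infinite chain $H_1 \lneq H_2 \lneq \cdots$, whose union $A$ cannot be finitely generated. Let $\widehat{A}$ be the profinite completion of $A$. For $N \lhd A$ of finite index, let $X_N \subseteq \widehat{A}^{\,n}$ be the closed set of $n$-tuples whose image generates $A/N$. Some $H_i$ maps onto $A/N$, so $X_N \neq \emptyset$. Since $X_{N \cap N'} \subseteq X_N \cap X_{N'}$, compactness gives a tuple lying in every $X_N$. This tuple generates $\widehat{A}$, contrary to the hypothesis on $G$.
\end{proof}

\end{document}
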